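\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{quest}[conj]{Question}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}

\begin{document}

\title{Homotopy type of two-dimensional aspherical Peano continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that aspherical Peano continua of dimension at most two are classified up to homotopy equivalence by their fundamental groups, provided that small nullhomotopic loops bound small discs and that the groups are residually slender. This contains the theorems of Eda and Kent on one-dimensional and planar continua. It also proves the conjecture of Conner and Kent on Peano dimension for two-dimensional continua with this small disc property, with no assumption on the group. Both results fail in dimension three. Without asphericity, Whitehead's theorem already fails in dimension two.
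\end{abstract}

\maketitle

\section{Introduction}

An aspherical CW-complex is determined up to homotopy equivalence by its fundamental group. This is why the dimension of such a complex can be studied through group theory. Conner and Kent \cite{CK} proposed a similar theory for spaces with arbitrarily small essential loops. They define the \emph{Peano dimension} of a group to be the least covering dimension of an aspherical Peano continuum with that fundamental group. They compare it with the \emph{homotopy dimension} of a space, the least covering dimension of a Hausdorff space of the same homotopy type.

\begin{conj}[Conner \& Kent]\label{conjecture}
The homotopy dimension of an aspherical Peano continuum equals the Peano dimension of its fundamental group.
\end{conj}

They proved this for planar and for one-dimensional continua. In these two classes the fundamental group even determines the homotopy type, by theorems of Eda \cite{Eda10} and Kent \cite{Kent}. The proofs rest on reduced paths in one-dimensional spaces and on the topology of the plane. We will prove a classification theorem for two-dimensional continua which uses neither. Its hypotheses are the following standard conditions.

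\begin{defn}
A Peano continuum is \emph{$1$-$UV_0$} if for every $\epsilon>0$ there is a $\delta>0$ such that every \emph{nullhomotopic} loop of diameter less than $\delta$ bounds a singular disc of diameter less than $\epsilon$. It is \emph{shape injective} if each essential loop fails to lift to a loop in some regular covering space. (Equivalently, its fundamental group injects into its first shape group \cite{BFa}.)

A group $S$ is \emph{slender}, in the noncommutative sense of \cite{Eda92}, if every homomorphism from the fundamental group of the Hawaiian earring to $S$ factors through the retraction onto finitely many circles.
\end{defn}

The $1$-$UV_0$ condition puts no restriction on small essential loops. Free groups \cite{Hig} and torsion-free hyperbolic groups \cite{Cor} are slender.

\begin{thm}\label{main}
Let $X$ and $Y$ be aspherical $1$-$UV_0$ Peano continua of dimension at most two.
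\begin{enumerate}
\item If $\pi_1(X)$ is residually slender, then $X$ and $Y$ are homotopy equivalent if and only if their fundamental groups are isomorphic.
\item If $X$ and $Y$ are shape injective, then every map $X\to Y$ which induces an isomorphism of fundamental groups is a homotopy equivalence.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Conjecture \ref{conjecture} holds for every aspherical $1$-$UV_0$ Peano continuum of dimension at most two.
\end{cor}

One-dimensional and planar Peano continua are aspherical \cite{CCZ}. They are also $1$-$UV_0$ and have residually free fundamental groups \cite{CC,FZ05}. Thus Theorem \ref{main} contains the classification theorems of Eda and Kent. It applies equally to products of two one-dimensional Peano continua, whose groups are in general not locally free, and part (2) includes all finite aspherical $2$-complexes.

We will deduce Theorem \ref{main} from a classification of maps. A homomorphism $\phi:\pi_1(Z,z_0)\to\pi_1(Y,y_0)$ is \emph{induced} by $f:Z\to Y$ if there is a path $T$ from $y_0$ to $f(z_0)$ with $\phi[\alpha]=[T*(f\circ\alpha)*\overline T]$ for all $\alpha$. We say that $\phi$ has \emph{closed graph} if the set of pairs of based loops $(\alpha,\beta)$ with $\phi[\alpha]=[\beta]$ is closed under uniform convergence.

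\begin{thm}\label{maps}
Let $Y$ be a shape injective $1$-$UV_0$ Peano continuum with $\dim Y\le2$ and $\pi_2(Y)=0$, and let $Z$ be a finite-dimensional Peano continuum. Every homomorphism $\pi_1(Z,z_0)\to\pi_1(Y,y_0)$ with closed graph is induced by a continuous map, which is unique up to homotopy.
\end{thm}

When $\pi_1(Y)$ is residually slender, every homomorphism has closed graph (Lemma \ref{closed}). For one-dimensional or planar $Y$ and $Z$, the existence of the map is due to Eda \cite{Eda02,Eda10}, Conner and Kent \cite{CK19}, and Kent \cite{Kent18}. See \cite{CKKS} for recent work on realizing homomorphisms for another family of wild continua.

Neither asphericity nor the bound on dimension can be dropped.

\begin{thm}\label{sharp}
There are $1$-$UV_0$ Peano continua $X_2$ and $X_3$, each with the fundamental group of the Hawaiian earring, such that
\begin{enumerate}
\item $X_2$ has dimension two, and some weak homotopy equivalence $X_2\to X_2$ is not a homotopy equivalence;
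\item $X_3$ has dimension three, is aspherical, and does not satisfy Conjecture \ref{conjecture}.
\end{enumerate}
\end{thm}

Karimov and Repov\v s \cite{KR} showed that Whitehead's theorem fails for infinite-dimensional Peano continua, and Brazas and Mitra \cite[Problem 1.1]{BM} asked whether it holds in finite dimensions. Part (1) gives a negative answer in the lowest possible dimension. We do not settle Conjecture \ref{conjecture} for two-dimensional continua which are not $1$-$UV_0$; see Question \ref{q}.

As in Eda's work, the heart of Theorem \ref{maps} is to show that a homomorphism takes a null sequence of loops to a conjugate of a null sequence. The earlier proofs find the conjugating path by studying cancellation in infinite words, but $\pi_1(Y)$ has no such normal form here. We treat the matter as a fixed point problem on the universal path space of $Y$. Baire category gives fillings of bounded complexity for generic infinite products, a Helly property of dimension two forces these fillings to meet, and Ramsey's theorem turns the intersections into fixed points. The fixed point sets are trees, and Michael's selection theorem then produces the map.

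\section{The universal path space}

We will use the universal path space of Bogley and Sieradski \cite{BS}; see also \cite{FZ07}.

\begin{defn}
For a Peano continuum $Z$ with base point $z_0$, let $\tZ$ be the set of homotopy classes rel endpoints of paths starting at $z_0$. Let $\pr:\tZ\to Z$ be the endpoint map, and give $\tZ$ the pseudometric
\[d([\alpha],[\beta])=\inf\{\diam\gamma \mid [\alpha*\gamma]=[\beta]\}.\]
\end{defn}

The group $\pi_1(Z,z_0)$ acts on $\tZ$ by isometries, transitively on each fiber of $\pr$. The map $\pr$ is $1$-Lipschitz, and it is open since $Z$ is locally path connected. The pseudometric is complete, because successive paths with summable diameters can be concatenated. A map from a simply connected finite polyhedron to $Z$ has a continuous \emph{standard lift} once the lift of one point is chosen: append to that lift the images of paths in the polyhedron. In particular, points at distance less than $t$ are joined by a path of diameter less than $t$.

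Until the end of Section \ref{secmaps}, $Y$ satisfies the hypotheses of Theorem \ref{maps} and $\Gamma=\pi_1(Y,y_0)$. The first assertion below is known \cite{BFi}; we include its short proof.

\begin{lem}\label{lift}
Every path in $\tY$ is the standard lift of its projection. Hence $d$ is a metric, a path connected subset of $\tY$ has the same diameter as its projection, and $\pi_1(\tY)=\pi_2(\tY)=0$.
\end{lem}

\begin{proof}
Let $c:I\to\tY$ be a path. For each dyadic interval $J=[a,b]$ choose a path $\gamma_J$ with $c(a)[\gamma_J]=c(b)$, so that $\diam\gamma_J\to0$ as $b-a\to0$. If $J',J''$ are the halves of $J$, then $\gamma_{J'}*\gamma_{J''}*\overline\gamma_J$ is nullhomotopic. These loops bound a null sequence of discs, which fit together to give a homotopy from $\gamma_I$ to $\pr\circ c$. The same applies to each subpath of $c$.

If $d(p,p')=0$, the function equal to $p$ on $[0,1)$ and to $p'$ at $1$ is a path with constant projection, so $p=p'$. The other assertions are immediate.
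\end{proof}

We may therefore fix a nondecreasing function $\rho$, with $\rho(t)\ge t$ and $\rho(t)\to0$ as $t\to0$, such that every loop in $\tY$ of diameter less than $t$ bounds a disc of diameter less than $\rho(t)$.

For $H\le\Gamma$, let $Y_H$ be the metric space associated with the pseudometric $\inf_{h\in H}d(hp,p')$ on $\tY$.

\begin{lem}\label{dim}
Compact subsets of $Y_H$, and in particular of $\tY$, have dimension at most two.
\end{lem}

\begin{proof}
An $\epsilon$-chain in a fiber of $Y_H\to Y$ lifts to an $\epsilon$-chain in a fiber of $\pr$. Its ends differ by a product of loops of diameter less than $\epsilon$ at a common point, so they are within $2\epsilon$ of each other. Thus the fibers are totally disconnected. By Hurewicz's theorem, a map of a compactum with totally disconnected fibers cannot lower dimension \cite[Chapter VI]{HW}.
\end{proof}

The next lemma is a form of the topological Helly theorem.

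\begin{lem}\label{helly}\hfill
\begin{enumerate}[(i)]
\item For every map $F:\partial\Delta^3\to\tY$, the images of the four faces have a common point.
\item Let $F:\partial(\Delta^2\times I)\to\tY$ be a map. Let $K_0,K_1,K_2$ be the images of the three sides and $A_0,A_1$ the images of the bottom and top. Then $A_0$ and $A_1$ lie in one component of $A_0\cup A_1\cup(K_0\cap K_1\cap K_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases $F$ extends over a $3$-ball, whose image $C$ has dimension at most two. Every map $h$ from the image of $F$ to $\mathbb S^2$ extends over $C$ \cite[Chapter VI]{HW}. Hence $h\circ F$ is always nullhomotopic.

If (i) fails, let the barycentric coordinates of $h(p)\in\partial\Delta^3$ be proportional to the distances from $p$ to the images of the four faces. Then $h\circ F$ preserves each face, so it is homotopic to the identity. This is a contradiction.

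If (ii) fails, the set in question is a disjoint union of closed sets $B_0\supset A_0$ and $B_1\supset A_1$. Put $h_i(p)=d(p,K_i\cup A_0\cup A_1)$ for $i=0,1,2$, and $h_3(p)=d(p,B_0)-d(p,B_1)$. On the image of $F$, the map $h=(h_0,h_1,h_2,h_3)$ takes values in
\[R=\bigl(\partial([0,\infty)^3)\times\mathbb R\bigr)\setminus\{0\}\simeq\mathbb S^2 .\]
Use barycentric coordinates $s$ on $\Delta^2$, with $s_i=0$ on the $i$th side. The straight line homotopy from $h\circ F$ to $(s,t)\mapsto(t(1-t)s,\,2t-1)$ stays in $R$. The latter map has degree $\pm1$, which is again a contradiction.
\end{proof}

\begin{lem}\label{LC}
The space $\tY$ is $k$-connected and locally $k$-connected for every $k$.
\end{lem}

\begin{proof}
We first prove local $2$-connectedness, by the classical method of repeatedly filling holes. Let $F:\mathbb S^2\to\tY$ have diameter less than $\delta$, and let $\eta>0$. We claim that $F$ extends over a $3$-ball with finitely many holes, so that the extension has diameter less than $3\rho(3\delta)$ and the boundary of each hole has image of diameter less than $\eta$.

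Let $C$ be the image of a nullhomotopy of $F$. Let $\kappa:C\to P$ be a canonical map to the nerve of a very fine finite open cover, with $\dim P\le2$. Using short paths and small discs, define $r:P\to\tY$ so that $r\kappa$ is very close to the inclusion. Let $P_0$ be the smallest subcomplex containing the image of $\kappa F$. We may assume that $\diam r(P_0)<\delta$. Since $H_2(P_0)\to H_2(P)$ is injective, $\kappa F$ is nullhomologous in $P_0$. It is therefore nullhomotopic in the simply connected complex obtained from $P_0$ by coning off its $1$-skeleton. The map $r|_{P_0}$ extends over this complex with image of diameter at most $2\rho(3\delta)$. So $r\kappa F$ bounds a ball of that size. On the $1$-skeleton of a fine triangulation of $\mathbb S^2$, the maps $F$ and $r\kappa F$ are joined by a very small homotopy. The remaining cells of $\mathbb S^2\times I$ are the holes, and the claim follows.

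By adding collars we can make the holes disjoint and as small as we wish. Apply the claim to the boundary of each hole and repeat, with numbers $\eta_j$ for which $\sum\rho(3\eta_j)$ is small. Since $\tY$ is complete, the resulting map extends continuously to a small nullhomotopy of $F$.

For $k\ge3$, the image of a $k$-sphere has dimension at most two, so the cone on this image has dimension at most three. By the Kuratowski--Dugundji theorem \cite[Chapter V]{Hu}, maps into a $2$-connected, locally $2$-connected metric space extend over spaces of dimension at most three, and maps into a small neighborhood of a point have small extensions. This finishes the proof.
\end{proof}

\section{Studying null sequences of loops}

Fix a Peano continuum $Z$ and a homomorphism $\phi:\pi_1(Z,z_0)\to\Gamma$ with closed graph. For $g\in\pi_1(Z,z_0)$ and $p\in\tY$ we write $gp$ for $\phi(g)p$.

\begin{defn}
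A sequence $w=(w_j)$ in $\pi_1(Z,z_0)$ is \emph{null at} $x\in\tZ$ if $d(w_jx,x)\to0$. Its \emph{fixed set} is the closed set
\[\Fix(w)=\{p\in\tY\mid d(w_jp,p)\to0\}.\]
\end{defn}

This section is devoted to the following result.

\begin{prop}\label{fix}
For every $\epsilon>0$ there is a $\delta>0$ such that the following hold whenever $w$ is null at a point $x$.
\begin{enumerate}[(i)]
\item $\Fix(w)$ is nonempty. If $d(gp,p)<\delta$ for all $g$ with $d(gx,x)$ sufficiently small, then $\Fix(w)$ has a point within $\epsilon$ of $p$.
\item $\Fix(w)$ is path connected. Two of its points at distance less than $\delta$ are joined in it by a path of diameter less than $\epsilon$.
\item If $\phi(w_j)\ne1$ for infinitely many $j$, then $\Fix(w)$ contains no simple closed curve.
\end{enumerate}
\end{prop}

Fix $w$ and $x=[\zeta]$. Write $w_j=[\zeta*\lambda_j*\overline\zeta]$, where the $\lambda_j$ are loops at $\pr(x)$ with diameters tending to $0$.

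\begin{defn}
A \emph{word} is a countable linearly ordered set labelled by positive integers, each used finitely often. Isomorphic words are identified, and there is no cancellation. The words form a monoid $\W$ under concatenation. It is the inverse limit of the free monoids on $\{1,\dots,n\}$ under deletion of letters, and we give it the resulting Polish topology. A \emph{cylinder of level $n$} is a fiber of the projection to the $n$th free monoid. The cylinder of words with no letter $\le n$ is the submonoid $\W_n$.
\end{defn}

For $u\in\W$, let $\lambda_u$ be the corresponding infinite concatenation of the loops $\lambda_j$. To be definite, if $j$ occurs $m_j$ times in $u$, give each occurrence an interval of length $2^{-j}/m_j$. Start this interval at the total length assigned to all earlier positions of $u$, and let $\lambda_u$ be constant off these intervals. Then $\lambda_u$ depends continuously on $u$, and $\lambda_{uv}$ is homotopic to $\lambda_u*\lambda_v$ by reparametrization. So $u\mapsto\phi[\zeta*\lambda_u*\overline\zeta]$ is a homomorphism $\W\to\Gamma$, through which words and their formal inverses act on $\tY$.

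We say that a statement holds for \emph{generic} $t$ if it holds on a comeager set. We will use the following facts from \cite[8.38, 8.41, 18.1, 21.6]{Kec}. Analytic sets have the Baire property. A subset of a product of Polish spaces with the Baire property is meager if and only if its generic section is meager (Kuratowski--Ulam). If a Borel subset of such a product has nonempty generic section, then one can choose a point in the section continuously over a dense $G_\delta$ set (Jankov--von Neumann). We call this a \emph{generic choice}.

The product of two cylinders of level $n$ is a cylinder of level $n$. Thus multiplication is continuous and open, and it pulls comeager sets back to comeager sets. In this sense products of independent generic words are generic. Also $\W_nU=U=U\W_n$ for a cylinder $U$ of level $n$.

\begin{defn}
A point $p\in\tY$ is \emph{$\epsilon$-fixed} if, for some $n$, we have $d(gp,p)<\epsilon$ for generic $g\in\W_n$.
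\end{defn}

A point within $\eta$ of an $\epsilon$-fixed point is $(\epsilon+2\eta)$-fixed.

\begin{lem}\label{generic}
A point lies in $\Fix(w)$ if and only if it is $\epsilon$-fixed for every $\epsilon>0$. For such a point $p$, $\sup_{g\in\W_n}d(gp,p)\to0$ as $n\to\infty$.
\end{lem}

\begin{proof}
Let $p=[\gamma]\in\Fix(w)$. Then $\phi(w_j)=[\gamma*\mu_j*\overline\gamma]$ for a null sequence of loops $\mu_j$. The equality $\phi[\zeta*\lambda_u*\overline\zeta]=[\gamma*\mu_u*\overline\gamma]$ holds for finite words $u$. These are dense and $\phi$ has closed graph, so it holds for all $u$. Hence every $u\in\W_n$ moves $p$ by at most $2\sup_{j>n}\diam\mu_j$.

Conversely, suppose that generic words of $\W_n$ move $p$ less than $\epsilon$, and let $j>n$. The map $(g,g')\mapsto g\,j\,g'$ is a homeomorphism of $\W_j^2$ onto an open subset of $\W_n$. So we can choose $g,g'$ such that $g$, $g'$ and $g\,j\,g'$ all move $p$ less than $\epsilon$. Then $d(w_jp,p)<3\epsilon$.
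\end{proof}

Since $\tY$ need not be separable, we describe measurability in terms of paths.

\begin{defn}
A function $c$ from a comeager subset of a Polish space to $\tY$ is \emph{admissible} if $c(t)=[\alpha_t]$, where the path $\alpha_t$ in $Y$ depends continuously on $t$ in a dense $G_\delta$ set. A family of sets $K(t)\subset\tY$ is \emph{$\epsilon$-bounded} if there are finitely many admissible functions $c_a$ such that $K(t)\subset\bigcup_a B_\epsilon(c_a(t))$ for generic $t$.
\end{defn}

We record three properties.
\begin{enumerate}[(a)]
\item If $c$ is admissible, so is $(u,t)\mapsto u\,c(t)$. Indeed, the closed graph allows a generic choice of a loop representing the image of $u$ in $\Gamma$.
\item If $c,c'$ are admissible, then $\{t\mid d(c(t),c'(t))<r\}$ has the Baire property. Indeed, $d([\alpha],[\beta])<r$ asserts the existence of a path and a homotopy, so it is an analytic condition on $(\alpha,\beta)$.
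\item Suppose that maps $D_t$ of a disc into $Y$ depend continuously on $t$ in a dense $G_\delta$ set, and lift them so that a base point goes to a given $p$. Then the images of the lifts form an $\epsilon$-bounded family on some nonempty open set. Indeed, near a point of the $G_\delta$ set there is a single triangulation of the disc whose simplices all have images of diameter less than $\epsilon$. Take the lifted vertices as centers.
\end{enumerate}

Given words $g_1,\dots,g_N$, write $g_{ij}=g_{i+1}\cdots g_j$, with $g_{ii}$ the empty word. Given a family $K$ on $\W_n^k$ and a set $\tau=\{i_0<\dots<i_k\}\subset\{0,\dots,N\}$, write
\[K_\tau=g_{0i_0}\,K(g_{i_0i_1},\dots,g_{i_{k-1}i_k}).\]

\begin{lem}[Ramsey Lemma]\label{ramsey}
Let $k\in\{1,2\}$ and let $K$ be an $\epsilon$-bounded family on $\W_n^k$. If $N$ is large, then for generic $(g_1,\dots,g_N)\in\W_n^N$ there are an index $m$ and a $(k+2)$-element set $\sigma\subset\{0,\dots,N\}$ such that every point of
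\[g_{0m}^{-1}\bigcap_{i\in\sigma}K_{\sigma\setminus\{i\}}\]
is $22\epsilon$-fixed.
\end{lem}

\begin{proof}
Let $c_a$ be the centers for $K$, and let $c_{\tau,a}$ be the corresponding centers for $K_\tau$. We first show that a generic tuple has the following property.
\begin{quote}
$(*)$ If $m=\max\tau<\min\tau'$ and $d(c_{\tau,a},c_{\tau',a'})<10\epsilon$, then $g_{0m}^{-1}c_{\tau,a}$ is $20\epsilon$-fixed.
\end{quote}
There are finitely many choices of $\tau,\tau',a,a'$, so fix one. The set $A$ of tuples satisfying the inequality has the Baire property. Hold all coordinates constant except $g=g_{m+1}$. Then $p=g_{0m}^{-1}c_{\tau,a}$ does not depend on $g$, and $g_{0m}^{-1}c_{\tau',a'}=gp'$ for a point $p'$ which does not depend on $g$. The corresponding section of $A$ is
\[T=\{g\in\W_n\mid d(p,gp')<10\epsilon\}.\]
Since $A$ differs from an open set by a meager set, the Kuratowski--Ulam theorem shows that $T$ is nonmeager for all tuples in $A$ outside a meager set. In that case $T$ is comeager in a cylinder $U$ of some level $n'\ge n$. For generic $h\in\W_{n'}$ there is then a $g\in U$ such that $g$ and $hg$ both lie in $T$. Hence $d(hp,p)\le d(hp,hgp')+d(hgp',p)<20\epsilon$. This proves $(*)$.

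Fix a generic tuple. Color each set $\sigma=\{i_0<\dots<i_{k+1}\}$ by the set of all sequences $(a_0,\dots,a_{k+1})$ for which the balls $B_\epsilon(c_{\sigma\setminus\{i_j\},a_j})$ have a common point. The number of colors is independent of $N$. By Ramsey's theorem, if $N$ is large there is a set $J$ of $2k+2$ indices whose $(k+2)$-element subsets all have the same color. Let $\sigma$ and $\sigma'$ be the first and the last $k+2$ elements of $J$. Let $\tau$ and $\tau'$ be the first and the last $k+1$ elements, and put $m=\max\tau$.

Let $y\in\bigcap_{i\in\sigma}K_{\sigma\setminus\{i\}}$, and choose $(a_j)$ so that $y$ lies in the corresponding balls. For every $(k+2)$-element set $s\subset J$ choose a common point $y_s$ of the balls given by this same sequence, with $y_\sigma=y$. If $s$ and $s'$ differ only in their $j$th elements, then $y_s$ and $y_{s'}$ lie in the same ball. We can pass from $\sigma$ to $\sigma'$ by $k+2$ such changes, starting with the largest element. Therefore $d(y,y_{\sigma'})<8\epsilon$ and $d(c_{\tau,a_{k+1}},c_{\tau',a_0})<10\epsilon$. By $(*)$, the point $g_{0m}^{-1}y$ is within $\epsilon$ of a $20\epsilon$-fixed point.
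\end{proof}

\begin{lem}\label{improve}
If $p$ is $\delta$-fixed, then for every $\epsilon>0$ there is a $22\epsilon$-fixed point within $3\rho(3\delta)$ of $p$.
\end{lem}

\begin{proof}
Choose $n_0$ such that generic words of $\W_{n_0}$ move $p$ less than $\delta$. For generic $u\in\W_{n_0}$ let $e(u)$ be a path from $p$ to $up$ of diameter less than $\delta$. For generic $(u,v)\in\W_{n_0}^2$ let $D(u,v)$ be a disc of diameter less than $\rho(3\delta)$ with boundary $e(u)*u\,e(v)*\overline{e(uv)}$. The conditions on the projections of these paths and discs are Borel, so we may obtain both by generic choices. By (c), the family $D$ is $\epsilon$-bounded on a product $U\times V$ of cylinders of some level $n\ge n_0$.

The cylinders $U$ and $V$ need not be closed under products. To apply Lemma \ref{ramsey} we must transfer the bound to $\W_n^2$. For generic $(u,v,g)\in U\times V\times\W_n$, consider the two paths
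\[f_u(g)=u^{-1}\bigl(\overline{e(u)}*e(ug)\bigr),\qquad f^v(g)=e(gv)*g\,\overline{e(v)}\]
from $p$ to $gp$. The discs $D(u,gv)$ and $D(ug,v)$ share the side $e(ugv)$. It follows that
\begin{equation}\label{two}
f_u(g)\simeq f^v(g)\ \text{ rel endpoints in }\ u^{-1}\bigl(D(u,gv)\cup D(ug,v)\bigr).
\end{equation}

By the Kuratowski--Ulam theorem we can fix $l\in U$ and $r\in V$ such that, for generic $(g,h)\in\W_n^2$, the four pairs
\[(l,hr),\quad(lh,r),\quad(lg,hr),\quad(lgh,r)\]
lie in the dense $G_\delta$ subset of $U\times V$ on which our choices were made and the bound holds. By (a), the family
\begin{align*}
K(g,h)={}&l^{-1}\bigl(e(l)\cup D(lg,hr)\cup D(lgh,r)\bigr)\\
&\cup\ g\,l^{-1}\bigl(D(l,hr)\cup D(lh,r)\bigr)
\end{align*}
is $\epsilon$-bounded on $\W_n^2$. Inside $K(g,h)$ we have
\[f_l(g)*g\,f_l(h)\simeq f_l(g)*g\,f^r(h)\simeq f_l(g)*g\,f_{lg}(h)\simeq f_l(gh).\]
The first two homotopies come from \eqref{two}, and the third cancels $l^{-1}e(lg)$ against its reverse.

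Apply Lemma \ref{ramsey} with $k=2$ to obtain a generic tuple, an index $m$ and a four-element set $\sigma$. Map the boundary of the tetrahedron on $\sigma$ to $\tY$ as follows. Send the vertex $i$ to $g_{0i}p$, send the edge from $i$ to $j>i$ to $g_{0i}f_l(g_{ij})$, and send each face $\tau$ into $K_\tau$ by the homotopy above. By Lemma \ref{helly}(i), the four sets $K_\tau$ have a common point $y$. Then $g_{0m}^{-1}y$ is $22\epsilon$-fixed.

Each $D(u,v)$ contains $p$, and $l$ and all the $g_{ij}$ move $p$ less than $\delta$. Hence $d(g_{0m}^{-1}y,p)<4\delta+\rho(3\delta)<3\rho(3\delta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fix}]
\emph{Statement \textup(i\textup):} Let $p$ be $\delta$-fixed. Choose $\delta_j\to0$ with $\sum_j3\rho(3\delta_j)<\rho(3\delta)$. Repeated use of Lemma \ref{improve} gives a Cauchy sequence of $\delta_j$-fixed points. Its limit lies in $\Fix(w)$ by Lemma \ref{generic}. Thus
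\begin{equation}\label{near}
\text{every $\delta$-fixed point is within $4\rho(3\delta)$ of a point of $\Fix(w)$.}
\end{equation}
Every point is $\delta$-fixed when $\delta>\diam Y$, so $\Fix(w)\neq\emptyset$. The hypothesis on $p$ in (i) makes $p$ a $\delta$-fixed point, because the loops $\lambda_u$ with $u\in\W_n$ are uniformly small for large $n$.

\emph{Statement \textup(ii\textup):} Let $p_0,p_1\in\Fix(w)$ be joined in $\tY$ by a path $P$ of diameter less than $\delta$, where $\delta$ is arbitrary for now. Let $0<\eta<\delta$, and choose $n_0$ such that all words of $\W_{n_0}$ move $p_0$ and $p_1$ less than $\eta$. For $u\in\W_{n_0}$, make a generic choice of a singular square $S(u)$ of diameter less than $\rho(4\delta)$, whose sides are $P$ and $uP$ and whose bottom and top have diameter less than $\eta$. This family is $\eta$-bounded on a cylinder $U$ of some level $n\ge n_0$. For a fixed generic $l\in U$, the family
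\[K(g)=l^{-1}\bigl(S(l)\cup S(lg)\bigr)\]
is $\eta$-bounded on $\W_n$. Gluing along $l^{-1}P$, we see that $K(g)$ is the image of a square with sides $P$ and $gP$, whose bottom and top have diameter less than $2\eta$.

Apply Lemma \ref{ramsey} with $k=1$. The three squares $g_{0m}^{-1}K_{\sigma\setminus\{i\}}$ are the sides of a prism. Fill its bottom and top with discs $A_0,A_1$ of diameter less than $\rho(6\eta)$. The disc $A_i$ comes within $2\eta$ of $p_i$. By Lemma \ref{helly}(ii), some continuum in this singular sphere contains $A_0\cup A_1$ and otherwise consists of $22\eta$-fixed points. By \eqref{near}, this continuum is uniformly close to $\Fix(w)$ when $\eta$ is small.

Letting $\eta\to0$, we obtain arbitrarily fine chains in $\Fix(w)$ from $p_0$ to $p_1$ which stay within $3\rho(4\delta)$ of $p_0$. Apply the same conclusion to consecutive points of such a chain, and repeat with meshes $\delta_j$ satisfying $\sum_j3\rho(4\delta_j)<\rho(4\delta)$. Since $\Fix(w)$ is complete, the chains converge to a path in $\Fix(w)$ which stays within $4\rho(4\delta)$ of $p_0$.

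\emph{Statement \textup(iii\textup):} Suppose that $c:\mathbb S^1\to\Fix(w)$ is an embedding. Choose a bounded Lipschitz map $\theta:\tY\to\mathbb R^2$ with $|\theta(c(s))-s|<1/4$ for all $s\in\mathbb S^1$. The isometries $\phi(w_j)$ converge to the identity uniformly on the image of $c$. So for any $\eta>0$ there is a $g\neq1$ in $\Gamma$ which moves each $c(s)$ less than $\eta$. Every power of $g$ then moves $c(s)$ less than $2\eta$, since the powers of a small loop are small.

Using short paths and small discs, choose a homotopy $A:\mathbb S^1\times I\to\tY$ from $c$ to $gc$ whose tracks are small with $\eta$. The coordinatewise infimum $\theta'(p)=\inf_k\theta(g^kp)$ is a Lipschitz function on $Y_{\langle g\rangle}$. If $\eta$ is small enough, then $|\theta'(A(s,t))-s|<1/2$ for all $s,t$.

Let $D$ be a disc bounded by $c$. Since $\pi_2(\tY)=0$, the sphere $D\cup A\cup gD$ extends over $\mathbb D^2\times I$. This gives a map $F$ from a solid torus $V$ to $Y_{\langle g\rangle}$.

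By shape injectivity, $g$ acts as a nontrivial deck transformation $\overline g$ of a regular covering space $Y'$ of $Y$. Choose a prime $\ell$ and a surjection $\langle\overline g\rangle\to\mathbb Z/\ell$. The covering $Y'\to Y'/\langle\overline g\rangle$ then defines a \v Cech class in degree one with $\mathbb Z/\ell$ coefficients. Pull it back along the natural map $Y_{\langle g\rangle}\to Y'/\langle\overline g\rangle$ to obtain a class $b$ on $F(\partial V)$. It vanishes on the meridian of $\partial V$ and not on the longitude. The map $\theta':F(\partial V)\to\mathbb R^2\setminus\{0\}$ gives a class $a$ which does not vanish on the meridian. Thus $F^*(a\smile b)\ne0$ in $H^2(\partial V;\mathbb Z/\ell)$.

But $\dim F(V)\le2$ by Lemma \ref{dim}, so $a\smile b$ extends over $F(V)$. Then $F^*(a\smile b)$ extends over $V$ and must vanish. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{maps}}\label{secmaps}

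For $x\in\tZ$, let $\Phi(x)$ be the intersection of the sets $\Fix(w)$ over all sequences $w$ which are null at $x$. Equivalently, $p\in\Phi(x)$ if for every $\epsilon>0$ there is an $r>0$ such that $d(gx,x)<r$ implies $d(gp,p)<\epsilon$. Note that $\Phi(gx)=g\Phi(x)$.

\begin{lem}\label{phi}
Each $\Phi(x)$ is nonempty and $k$-connected for all $k$. Given $p\in\tY$, $k$ and $\epsilon>0$, there is a $\delta>0$ such that the following hold for every $x$.
\begin{enumerate}[(i)]
\item If $d(gp,p)<\delta$ for all $g$ with $d(gx,x)$ sufficiently small, then $\Phi(x)$ meets $B_\epsilon(p)$.
\item For $j\le k$, every map $\mathbb S^j\to\Phi(x)\cap B_\delta(p)$ is nullhomotopic in $\Phi(x)\cap B_\epsilon(p)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\phi$ kills all $g$ with $d(gx,x)$ sufficiently small, then $\Phi(x)=\tY$ and we use Lemma \ref{LC}. Otherwise Proposition \ref{fix} gives a null sequence at $x$ whose fixed set $T$ is uniquely arcwise connected. Countably many null sequences can be merged into one after deleting finitely many terms from each. So any countable intersection of fixed sets contains a fixed set. In particular, $\Phi(x)$ is the intersection of the fixed sets contained in $T$. Each of these contains the arc of $T$ between any two of its points, and hence so does $\Phi(x)$.

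Fix $q\in T$. For a fixed set $C\subset T$, all arcs from $q$ to $C$ first meet $C$ at the same point, which we call the \emph{gate} of $C$. We claim that some gate lies in $\Phi(x)$. If not, we can construct a decreasing family of fixed sets $C_\alpha$, $\alpha<\omega_1$, whose gates satisfy $q_\alpha\notin C_{\alpha+1}$. The arcs $[q,q_\alpha]$ are strictly increasing. For some $\eta>0$ there are $\alpha_1<\alpha_2<\cdots$ with $d(q_{\alpha_i+1},[q,q_{\alpha_i}])>\eta$. The points $q_{\alpha_i+1}$ are then $\eta$-separated. They all lie on one compact arc $[q,q_\beta]$, which is impossible. This proves the claim, so $\Phi(x)\neq\emptyset$.

Under the hypothesis of (i), every fixed set has a point close to $p$, by Proposition \ref{fix}(i). Choose $q$ close to $p$. By Proposition \ref{fix}(ii), every gate lies on a short arc starting at $q$, and (i) follows. Statement (ii) for $j=0$ also follows from Proposition \ref{fix}(ii). For $j\ge1$, the image of a $j$-sphere in $T$ is a dendrite, so the sphere contracts in its own image.
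\end{proof}

We will use Michael's selection theorem in the following form. A family of subsets of a space $\E$ is \emph{equi-$LC^k$} if every neighborhood $U$ of a point of their union contains a neighborhood $U'$ of that point such that, for every member $E$ and every $j\le k$, all $j$-spheres in $E\cap U'$ contract in $E\cap U$.

\begin{thm}[{Michael \cite[Theorem 1.2]{Mic}}]\label{michael}
Let $S$ be a compact metric space of dimension at most $k+1$, and let $\E$ be completely metrizable. Let $s\mapsto E_s$ be a lower semicontinuous, equi-$LC^k$ family of nonempty, closed, $k$-connected subsets of $\E$. Then every continuous selection over a closed subset of $S$ extends to a continuous selection over $S$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{maps}]
Let $\pi_1(Z,z_0)$ act diagonally on $\tZ\times\tY$, with the maximum pseudometric. Let $M$ be the metric space associated with the pseudometric $\inf_gd(ga,b)$, and write $[x,p]$ for the image of $(x,p)$. A sequence in $M$ with summable steps lifts to such a sequence in $\tZ\times\tY$, so $M$ is complete. Each invariant open subset of $\tZ\times\tY$ is the full preimage of an open subset of $M$. The sets
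\[O_m=\Bigl\{(x,p)\Bigm| \sup_{d(gx,x)<r}d(gp,p)<1/m\ \text{ for some } r>0\Bigr\}\]
are open and invariant. Therefore $\E=\{[x,p]\mid p\in\Phi(x)\}$ is a $G_\delta$ subset of $M$, and so is completely metrizable. It has continuous projections to $Z$ and to $Y$. Let $E_z$ be the fiber over $z\in Z$.

The following observation compares the topologies of $\E$ and $\tY$.
\begin{quote}
$(**)$ Let $p\in\Phi(x)$ and $\epsilon>0$. For all small $r$, if $d(x,x')<r$ and $d([x,p],[x',p'])<r$, then $d(p,p')<\epsilon$.
\end{quote}
Indeed, some $g$ satisfies $d(gx,x')<r$ and $d(gp,p')<r$. Then $d(gx,x)<2r$, so $d(gp,p)$ is small.

Taking $x'=x$ shows that $p\mapsto[x,p]$ is a homeomorphism of $\Phi(x)$ onto $E_{\pr(x)}$. Thus the fibers are nonempty and $k$-connected. If $E_{z'}$ meets the $r$-ball about $[x,p]$, then $z'$ has a lift $x'$ within $r$ of $x$. By $(**)$, the intersection of $E_{z'}$ with this ball corresponds to a subset of $\Phi(x')$ close to $p$. So Lemma \ref{phi}(ii) shows that the fibers are equi-$LC^k$ for every $k$. Finally, every $z'$ close to $\pr(x)$ has a lift $x'$ close to $x$, and then $(x',p)\in O_m$ for a prescribed $m$. By Lemma \ref{phi}(i), $E_{z'}$ has a point close to $[x,p]$. Hence $z\mapsto E_z$ is lower semicontinuous.

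Theorem \ref{michael} gives a continuous section $s:Z\to\E$. Let $f:Z\to Y$ be its projection. Define $\tilde f:\tZ\to\tY$ by $s(\pr(x))=[x,\tilde f(x)]$. This map is equivariant, covers $f$, and is continuous by $(**)$. Let $[T]$ be the image under $\tilde f$ of the constant path. For a loop $\alpha$ at $z_0$, the map $\tilde f$ takes the standard lift of $\alpha$ to a path from $[T]$ to $\phi[\alpha][T]$ which covers $f\circ\alpha$. By Lemma \ref{lift}, $[T*(f\circ\alpha)]=\phi[\alpha][T]$. Thus $f$ induces $\phi$.

Suppose now that $f_0$ and $f_1$ induce $\phi$, by means of paths $T_0$ and $T_1$. The maps $\tilde f_i[\alpha]=[T_i*(f_i\circ\alpha)]$ are equivariant and uniformly continuous, so $\tilde f_i(x)\in\Phi(x)$. Since $\pr$ is open, they define continuous sections of $\E\to Z$. Apply Theorem \ref{michael} to the family $(z,t)\mapsto E_z$ over $Z\times I$, with these two sections over $Z\times\{0,1\}$. Projecting the extension to $Y$ gives a homotopy from $f_0$ to $f_1$.
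\end{proof}

\section{Proof of Theorem \ref{main}}

The second part of the next lemma is a standard use of slenderness; compare \cite{CC}.

\begin{lem}\label{closed}
Let $Y$ and $Z$ be Peano continua. If $Y$ is shape injective, then every homomorphism induced by a map $Z\to Y$ has closed graph. If $\pi_1(Y)$ is residually slender, then $Y$ is shape injective and every homomorphism $\pi_1(Z)\to\pi_1(Y)$ has closed graph.
\end{lem}

\begin{proof}
The deck transformation of a regular covering determined by a based loop is a locally constant function of the loop. So if $Y$ is shape injective, the nullhomotopic loops form a closed set. This gives the first assertion.

Let $\chi$ be a homomorphism from the fundamental group of a Peano continuum to a slender group. Each point has a neighborhood whose loops are killed by $\chi$, up to change of base point. Otherwise there would be a null sequence of loops at that point, none killed by $\chi$. These loops define a map from the Hawaiian earring which contradicts slenderness. Hence $\ker\chi$ corresponds to a regular covering \cite[Theorem 2.5.13]{Spa}, and $\chi[\alpha]$ is a locally constant function of $\alpha$.

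If $\pi_1(Y)$ is residually slender, it follows that $Y$ is shape injective. Moreover, the graph of $\phi:\pi_1(Z)\to\pi_1(Y)$ is the intersection of the closed sets $\{(\alpha,\beta)\mid\chi\phi[\alpha]=\chi[\beta]\}$, where $\chi$ runs over the homomorphisms from $\pi_1(Y)$ to slender groups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In statement (1), let $\phi:\pi_1(X)\to\pi_1(Y)$ be any isomorphism. In statement (2), let $\phi$ be induced by the given map $f$. By Lemma \ref{closed}, in either case both spaces are shape injective and $\phi$ has closed graph. Then $\phi^{-1}$ has closed graph as well. By Theorem \ref{maps}, $\phi$ and $\phi^{-1}$ are induced by maps $f$ and $f'$. The compositions $f'\circ f$ and $f\circ f'$ induce identity homomorphisms. By uniqueness they are homotopic to identity maps.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $X$ be such a continuum. Both dimensions are at most two. Suppose that $\pi_1(X)$ is the fundamental group of a Peano continuum $Y$ of dimension $n\le1$. This group is residually free, so $X$ is homotopy equivalent to $Y$ by Theorem \ref{main}(1). Hence $X$ has homotopy dimension at most $n$.

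Conversely, if $X$ has homotopy dimension zero, then it is contractible. If it has homotopy dimension one, then it is homotopy equivalent to a one-dimensional Peano continuum \cite[Theorem 1.4]{CK}. So the Peano dimension of $\pi_1(X)$ is at most the homotopy dimension of $X$.
\end{proof}

\section{Example}

Dimension two was needed to show that the fixed sets are trees. The following construction shows what can happen when they are not.

\begin{example}
Let $\mathbb H$ be the Hawaiian earring with wild point $o$, and let $G=\pi_1(\mathbb H,o)$. For a finite connected polyhedron $W$, let $X(W)$ be obtained from $\mathbb H\times W$ by attaching a cone on $\{o\}\times W$. This is a Peano continuum of dimension $\dim W+1$. A map $\theta:W\to W'$ induces a map $X(\theta):X(W)\to X(W')$.
\end{example}

\begin{prop}\label{XW}
The space $X(W)$ is $1$-$UV_0$ and has fundamental group $G$. If $\theta$ induces an isomorphism on integral homology, then $X(\theta)$ is a weak homotopy equivalence.
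\end{prop}

\begin{proof}
By van Kampen's theorem, the projection $X(W)\to\mathbb H$ induces an isomorphism of fundamental groups. Away from $\{o\}\times W$ the space is locally contractible. A point $(o,v)$ has arbitrarily small neighborhoods which deformation retract into $\mathbb H\times\{v\}$, and a nullhomotopic loop in $\mathbb H$ contracts in its own image \cite{CC}. By compactness, $X(W)$ is $1$-$UV_0$.

The space $X(W)$ is a double mapping cylinder. Its weak homotopy type is therefore unchanged, naturally in $W$, when we replace $\mathbb H$ by a CW-approximation $B$, which is a $K(G,1)$. The universal cover of the resulting complex is $\widetilde B\times W$ with one cone on $W$ attached for each element of $G$. By the Mayer--Vietoris sequence, $\theta$ induces a homology isomorphism of these simply connected complexes. It therefore induces isomorphisms of all homotopy groups.
\end{proof}

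\begin{proof}[Proof of Theorem \ref{sharp}]
As in \cite{CK}, let $B(X)$ denote the set of points at which $X$ is not semilocally simply connected. Then $B(X(W))=\{o\}\times W$. A $\pi_1$-injective map $X\to X'$ takes $B(X)$ into $B(X')$. This applies to a homotopy equivalence, to its inverse, and to every stage of the homotopies. So a homotopy equivalence restricts to a homotopy equivalence $B(X)\to B(X')$; compare \cite{BM}.

\emph{Statement \textup(1\textup):} Let $W$ be a wedge of two circles $a,b$, and let $X_2=X(W)$. Define $\theta:W\to W$ by $a\mapsto a^2ba^{-1}b^{-1}$ and $b\mapsto b$. This is the identity on homology, so $X(\theta)$ is a weak homotopy equivalence. Map $\pi_1(W)$ onto the symmetric group $S_3$ by sending $a$ to a $3$-cycle and $b$ to a transposition. The image of $\theta_*$ goes to a subgroup of order two. Thus $\theta$ is not a homotopy equivalence, and neither is $X(\theta)$.

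\emph{Statement \textup(2\textup):} Let $W$ be a two-dimensional spine of the punctured Poincar\'e homology sphere, and let $X_3=X(W)$. Since $W$ is acyclic, Proposition \ref{XW} shows that $X_3$ is weakly equivalent to $\mathbb H$. So it is aspherical, and its fundamental group has Peano dimension one. If its homotopy dimension were one, it would be homotopy equivalent to a one-dimensional Peano continuum $X'$ \cite[Theorem 1.4]{CK}. Then $W$ would be homotopy equivalent to $B(X')$, which is aspherical \cite{CCZ}. This is impossible, because $W$ is a finite complex with nontrivial finite fundamental group.
\end{proof}

After Corollary \ref{cor} and Theorem \ref{sharp}, the following part of Conjecture \ref{conjecture} remains. For the trivial group it is the two-dimensional case of \cite[Problem 5.1]{KR}.

\begin{quest}\label{q}
Does Conjecture \ref{conjecture} hold for two-dimensional aspherical Peano continua which are not $1$-$UV_0$?
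\end{quest}

\begin{quest}
Can residual slenderness be replaced by shape injectivity in Theorem \ref{main}(1)?
\end{quest}

\end{document}
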